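\documentclass[11pt]{amsart}
\usepackage[includefoot]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dep}{\operatorname{dp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bowditch's condition and primitive stability in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple Lie groups in which Bowditch's growth condition on a representation of the free group of rank two is equivalent to primitive stability. They are the groups of real rank one and those of restricted type $A_2$. The equivalence thus holds in $\SL_3$ and fails in $\Sp_4$ and in $\SL_d$ for $d\geq4$, whichever parabolic subgroup is chosen. In every semisimple group, the primitive stable representations form the interior of the Bowditch set, and the two sets differ by a null set.
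\end{abstract}

\maketitle

\section*{Introduction}

Brian Bowditch observed in \cite{Bow} that two simple requirements on a representation of the free group $F=\langle a,b\rangle$ into $\SL_2(\mathbb C)$ control the traces of all primitive elements, that is, of all members of free bases. If no primitive trace lies in $[-2,2]$ and only finitely many primitive classes have trace of modulus at most two, then
\[
\ell(\rho(w))\geq c\,|w|
\]
for some $c>0$ and every cyclically reduced primitive word $w$, where $\ell$ is translation length in hyperbolic space. Bowditch treated representations with commutator trace $-2$, and Tan, Wong and Zhang \cite{TWZ} removed this restriction. The growth condition defines a domain of discontinuity for $\mathrm{Out}(F)$ which contains non-discrete representations.\medskip

Yair Minsky \cite{Min} later found such a domain by different means. He called $\rho$ \emph{primitive stable} if an orbit map carries the axes of primitive elements to uniform quasigeodesics. This constrains all subwords of primitive words, and so appears stronger than the growth condition. Nevertheless, Lee and Xu \cite{LX} and, independently, Series \cite{Ser} proved that the two are equivalent, and Schlich \cite{Sch} extended the equivalence to actions on Gromov hyperbolic spaces. For commutator trace $-2$, the recent computer-assisted proof of Bowditch's conjecture \cite{TZZ} identifies both conditions with being quasi-Fuchsian.\medskip

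Both conditions make sense in higher rank. Let $G$ be a connected semisimple real Lie group with finite centre, let $\kappa$ and $\lambda$ be its Cartan and Jordan projections, and let $\Theta$ be a nonempty subset of the set $\Delta$ of simple restricted roots. We call $\rho:F\to G$ a \emph{$\Theta$-Bowditch} representation if there is $c>0$ with
\begin{align}\label{eq:B}
\alpha(\lambda(\rho(w)))\geq c\,|w|
\end{align}
for all $\alpha\in\Theta$ and all cyclically reduced primitive words $w$. It is \emph{$\Theta$-primitive stable} if there are $c,C>0$ with
\begin{align}\label{eq:PS}
\alpha(\kappa(\rho(x)))\geq c\,|x|-C
\end{align}
for all $\alpha\in\Theta$ and all subwords $x$ of powers of such words. Primitive stability in this generality was proposed in \cite{GGKW} and developed in \cite{KK,KTZ}; the formulation by Morse quasigeodesics agrees with \eqref{eq:PS} by \cite{KLP}. We refer to \cite{CMS} for a survey. The known proofs of equivalence rest on negative curvature, and as far as we know the comparison has remained open for every simple group of higher rank. The answer turns out to depend on the root system.

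\begin{thmA}
Let $G$ be simple and noncompact, and let $\Theta\subseteq\Delta$ be nonempty. The $\Theta$-Bowditch representations $F\to G$ coincide with the $\Theta$-primitive stable ones if and only if $G$ has real rank one or restricted root system $A_2$.

In every other case there is a $\Delta$-Bowditch representation which is not $\Theta$-primitive stable for any $\Theta$. If $G$ is split, it may be chosen Zariski dense.
\end{thmA}

Up to local isomorphism, the groups of type $A_2$ are $\SL_3(\mathbb R)$, $\SL_3(\mathbb C)$, $\SL_3(\mathbb H)$ and $E_{6(-26)}$. The rank one case is not new \cite{Sch}. In the remaining groups the exceptions are rare.

\begin{thmB}
For every semisimple $G$ and every nonempty $\Theta\subseteq\Delta$, the set of $\Theta$-primitive stable representations is the interior of the set of $\Theta$-Bowditch representations in $\Hom(F,G)=G^2$. The difference of the two sets has Haar measure zero.
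\end{thmB}

It is instructive to compare these statements with the theorem of Fanny Kassel and Rafael Potrie \cite{KP}, by which linear growth of an eigenvalue gap over \emph{all} conjugacy classes of a hyperbolic group forces a representation to be Anosov. There, any word can be closed up to a periodic one at bounded cost. A subword of a primitive word cannot in general be closed up to a primitive one so cheaply, and Theorem~A shows that the conclusion can then fail.\medskip

Like Bowditch, we treat the rational and irrational ends of the Farey tree separately. At irrational ends we adapt to arbitrary dimension an argument of Damanik and Lenz \cite{DL}, which combines Boshernitzan's condition on word frequencies with the avalanche principle. These ends never present an obstruction. Each rational end contributes one transversality condition, and everything comes down to whether the eigenvalues of a sequence $g^nh$ detect it. They can fail to do so exactly when the Perron--Frobenius eigenvalue of the Dynkin diagram exceeds one. We consider only the free group of rank two, and only the growth form \eqref{eq:B} of Bowditch's condition.\medskip

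\S\ref{sec:back} collects what we need about Christoffel words and semisimple groups. \S\ref{sec:av} contains a local criterion for the growth of singular value gaps. \S\ref{sec:ends} applies it at each end of the Farey tree and characterizes primitive stability. \S\ref{sec:fans} studies the sequences $g^nh$ and proves Theorem~B together with the positive half of Theorem~A. \S\ref{sec:proof} constructs the counterexamples and completes the classification.

\section{Primitive words and semisimple groups}\label{sec:back}

\subsection{Christoffel words}\label{sec:words}

A \emph{Christoffel pair} is a pair of words obtained from $(a,b)$ by finitely many of the moves
\[
(u,v)\mapsto(u,uv),\qquad (u,v)\mapsto(uv,v).
\]
It is a basis of $F$, and its entries are \emph{Christoffel words}. The \emph{slope} of a word in $a,b$ is the proportion of its letters equal to $b$. We use the following classical facts, for which see \cite{OZ,Reu}.
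\begin{itemize}
\item There is exactly one Christoffel word $w_\theta$ of each rational slope $\theta\in[0,1]$. It is the first entry of some Christoffel pair if $\theta<1$, and the second entry of some pair if $\theta>0$.
\item If $\theta$ lies between the slopes of the entries of a Christoffel pair $(u,v)$, then $w_\theta$ is a positive word in $u$ and $v$.
\item The cyclically reduced primitive words are the cyclic permutations of the Christoffel words in the four alphabets $(a^{\pm1},b^{\pm1})$. A primitive element is determined up to conjugacy by its image in $\mathbb Z^2$.
\end{itemize}
We call $(u,v)$ an \emph{adjacent pair} if $(u,v)$ or $(v,u)$ is a Christoffel pair in one of the four alphabets. All the words $u^ivu^j$ with $i,j\geq0$ are then primitive and cyclically reduced.\medskip

For $\theta\in[0,1]$ and $y\in\mathbb R/\mathbb Z$, consider the infinite word whose $j$th letter, $j\geq0$, is $b$ if $\lfloor y+(j+1)\theta\rfloor-\lfloor y+j\theta\rfloor=1$ and is $a$ otherwise. Let $\mathcal L_\theta$ be the set of finite subwords of these words, and $\mathcal L_\theta(m)$ the set of those of length $m$. For rational $\theta$, the set $\mathcal L_\theta$ consists of the subwords of powers of $w_\theta$.

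The first $m$ letters depend only on which of the half-open arcs cut out by the points $-j\theta$, $0\leq j\leq m$, contains $y$. The cyclic order of these points is locally constant near an irrational slope, so
\begin{align}\label{eq:near}
\mathcal L_{\theta'}(m)=\mathcal L_\theta(m)\quad\text{for $\theta$ irrational and $\theta'$ sufficiently close to $\theta$.}
\end{align}

\subsection{Cartan and Jordan projections}

For $g\in\GL_d(\mathbb C)$, let $\sigma_1(g)\geq\dots\geq\sigma_d(g)$ be the singular values, and let $\ell_1(g)\geq\dots\geq\ell_d(g)$ be the logarithms of the moduli of the eigenvalues. We write
\begin{align*}
\gamma(g)&=\log\frac{\sigma_1(g)}{\sigma_2(g)}=2\log\|g\|-\log\|\Lambda^2g\|,\\
\delta(g,h)&=\log\|g\|+\log\|h\|-\log\|gh\|.
\end{align*}
Then $\gamma(g^n)/n\to\ell_1(g)-\ell_2(g)$. If this limit is positive, $g$ is \emph{proximal}, and we denote by $\Pi_g$ the rank one spectral projection onto its top eigenline.\medskip

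Since $F$ is free, representations lift to finite covers of $G$, and conditions \eqref{eq:B} and \eqref{eq:PS} do not see the centre. We may therefore assume that $G$ is the group of real points of a simply connected algebraic group. Let $\mathfrak a$ be a Cartan subspace, $P=MAN$ a minimal parabolic subgroup, $P^-$ its opposite and $W$ the Weyl group. The maps $\kappa$ and $\lambda$ take values in the closed dominant chamber of $\mathfrak a$.

For each $\alpha\in\Delta$ there is an irreducible representation $\tau_\alpha$ whose highest restricted weight $\chi_\alpha$ has multiplicity one and is a positive multiple of the fundamental weight $\omega_\alpha$. Its other weights are at most $\chi_\alpha-\alpha$. In a suitable Hermitian norm,
\begin{align}\label{eq:tits}
\gamma(\tau_\alpha g)=\alpha(\kappa(g)),\qquad \ell_1(\tau_\alpha g)=\chi_\alpha(\lambda(g)),\qquad(\ell_1-\ell_2)(\tau_\alpha g)=\alpha(\lambda(g));
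\end{align}
see \cite{Tit} and \cite[\S3]{GGKW}. If $G$ is split we may take $\chi_\alpha=\omega_\alpha$. If the restricted root system is reduced we may take $\chi_\alpha=2\omega_\alpha$, by the Cartan--Helgason theorem \cite[Chapter~V, Theorem~4.1]{Hel}.

Every $g\in G$ is conjugate to an element in \emph{standard position}, by which we mean
\[
g=\exp(X)\,k,\qquad X=\lambda(g),
\]
where $k$ centralizes $X$ and has eigenvalues of modulus one in every finite-dimensional representation. If $X$ is regular, then $k\in M$.

\subsection{Bruhat cells}

The group $G$ is the disjoint union of the cells $P^-wP$, $w\in W$. Decompose $\tau_\alpha(h)$ into blocks according to restricted weights. Since $P$ weakly raises weights and $P^-$ weakly lowers them, we have the following.

\begin{lemma}\label{lem:block}
Let $h\in P^-wP$. If the diagonal block of $\tau_\alpha(h)$ at the weight $\mu$ is nonzero, then there is a weight $\nu$ of $\tau_\alpha$ with $\nu\geq\mu$ and $w\nu\geq\mu$.
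\end{lemma}

Let $Z_\alpha$ be the set of $h\in G$ for which the diagonal entry of $\tau_\alpha(h)$ at $\chi_\alpha$ vanishes. It is the union of the cells with $w\chi_\alpha\neq\chi_\alpha$, that is, with $w\geq s_\alpha$ in the Bruhat order. The closure relations among cells \cite[\S3]{BT2} give, in the usual topology of $G$,
\begin{align}\label{eq:closure}
Z_\alpha=\overline{P^-s_\alpha P}.
\end{align}

\section{Products of matrices}\label{sec:av}

The next lemma is a crude form of the avalanche principle of Goldstein and Schlag \cite{GS}; see \cite{DK} for sharper versions in arbitrary dimension. We include the short proof.

\begin{lemma}\label{lem:av}
Let $D\geq0$, and let $g_1,\dots,g_n\in\GL_d(\mathbb C)$ satisfy $\delta(g_i,g_{i+1})\leq D$ for $i<n$ and $\gamma(g_i)\geq2D+3$ for all $i$. Then
\begin{align}
\log\|g_1\cdots g_n\|&\geq\sum_i\big(\log\|g_i\|-D-1\big),\label{eq:av1}\\
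\gamma(g_1\cdots g_n)&\geq\sum_i\big(\gamma(g_i)-2D-2\big).\label{eq:av2}
\end{align}
\end{lemma}

\begin{proof}
Normalize so that $\|g_i\|=1$ and put $\varepsilon=e^{-D}$. The singular value decomposition gives $g_i=e_i\varphi_i+R_i$, where $e_i$ is a unit vector, $\varphi_i$ is a unit covector, the image of $R_i$ is orthogonal to $e_i$, and $\|R_i\|\leq\varepsilon^2/16$. From $\|g_ig_{i+1}\|\geq\varepsilon$ we obtain $|\varphi_i(e_{i+1})|\geq7\varepsilon/8$.

Let $y=e_{i+1}+z$ with $\|z\|\leq\varepsilon/4$. Then $|\varphi_i(y)|\geq\varepsilon/2$, and
\[
g_iy=\varphi_i(y)(e_i+z'),\qquad z'\perp e_i,\qquad\|z'\|\leq\frac{2\varepsilon^2/16}{\varepsilon/2}=\frac\varepsilon4.
\]
Since $e_n$ is the image of a unit vector under $g_n$, induction gives $\|g_1\cdots g_n\|\geq(\varepsilon/2)^{n-1}$, which implies \eqref{eq:av1}. Inequality \eqref{eq:av2} follows because $\|\Lambda^2\cdot\|$ is submultiplicative.
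\end{proof}

When a representation $F\to\GL_d(\mathbb C)$ is understood, we use the same symbol for a word and for its matrix.

\begin{definition}
A set $\mathcal W$ of words of length $2N$ is \emph{aligned} if there is $D$ such that
\[
\delta(x,y)<D,\qquad\gamma(x)>2D+3,\qquad\gamma(y)>2D+3
\]
whenever $xy\in\mathcal W$ and $|x|=|y|=N$. A slope $\theta\in[0,1]$ is \emph{good} if, for some $N$, a single aligned set contains $\mathcal L_{\theta'}(2N)$ for all rational $\theta'$ in a neighbourhood of $\theta$.
\end{definition}

\begin{corollary}\label{cor:good}
If every slope is good, then there are $c,C>0$ such that $\gamma(x)\geq c|x|-C$ for all subwords $x$ of powers of Christoffel words. The same is true of all nearby representations.
\end{corollary}

\begin{proof}
Suppose that $\mathcal L_{\theta'}(2N)$ lies in an aligned set, and cut $x\in\mathcal L_{\theta'}$ into blocks of length $N$ and a shorter remainder. By \eqref{eq:av2}, $\gamma(x)\geq|x|/N-C$, where $C$ depends only on $N$ and the generators. Finitely many of the neighbourhoods cover $[0,1]$. The alignment of the corresponding sets amounts to finitely many strict inequalities, and these persist under perturbation.
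\end{proof}

\section{The ends of the Farey tree}\label{sec:ends}

In \S\ref{sec:irr} and \S\ref{sec:rat} we fix a representation $F\to\GL_d(\mathbb C)$.

\subsection{Irrational slopes}\label{sec:irr}

Let $\theta$ be irrational, and let $q$ run through the denominators of its continued fraction convergents. By subadditivity, the limits
\[
L_k=\lim_{m\to\infty}\frac1m\max_{x\in\mathcal L_\theta(m)}\log\|\Lambda^kx\|,\qquad1\leq k\leq d,
\]
exist and are equal to the corresponding infima. The following lemma says that, at the scales $q$, every word comes close to the maximal rate.

\begin{lemma}\label{lem:uniform}
As $q\to\infty$, we have $\log\|\Lambda^kx\|=L_k|x|+o(q)$ uniformly over all $x\in\mathcal L_\theta$ with $|x|<q$.
\end{lemma}

\begin{proof}
The function $f(x)=\log\|\Lambda^kx\|-L_k|x|$ is subadditive under concatenation, and its maximum on each $\mathcal L_\theta(m)$ is nonnegative. For every $\varepsilon>0$ there is $C_\varepsilon$ with
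\begin{align}\label{eq:upper}
f(z)\leq\varepsilon|z|+C_\varepsilon\qquad\text{for all }z\in\mathcal L_\theta.
\end{align}
This gives the upper bound.

For $0<j<q$, the distance from $j\theta$ to $\mathbb Z$ exceeds $1/(2q)$. Hence, if $|x|<q$, the set of $y$ whose word begins with $x$ contains an arc $J$ of length $1/(2q)$. For the same reason, successive visits to $J$ of an orbit of the rotation by $\theta$ are at least $q$ steps apart. By equidistribution, every word of $\mathcal L_\theta(m)$ therefore contains $r=m/(2q)+o(m)$ disjoint copies of $x$.

Apply this to a word on which $f$ is maximal, and estimate the pieces between the copies by \eqref{eq:upper}. We obtain
\[
0\leq rf(x)+\varepsilon m+(r+1)C_\varepsilon.
\]
Letting $m\to\infty$ gives $f(x)\geq-2\varepsilon q-C_\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:irr}
Suppose that $\ell_1(w)-\ell_2(w)\geq c|w|$ for some $c>0$ and all Christoffel words $w$. Then every irrational slope is good.
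\end{proposition}

\begin{proof}
Put $L_0=0$, $\xi_j=L_j-L_{j-1}$ and $N=\lfloor(q-1)/2\rfloor$. By Lemma~\ref{lem:uniform}, for $xy\in\mathcal L_\theta(2N)$ with $|x|=|y|=N$ and for all $j$,
\[
\log\sigma_j(x)=\xi_jN+o(N),\qquad\delta(\Lambda^jx,\Lambda^jy)=o(N),
\]
and likewise for $\sigma_j(y)$. In particular $\xi_1\geq\dots\geq\xi_d$. Let $k$ be the largest index with $\xi_k=\xi_1$. If $k=1$, then $\mathcal L_\theta(2N)$ is aligned for large $q$, and $\theta$ is good by \eqref{eq:near}.

Suppose that $k\geq2$. For each $q$, use \eqref{eq:near} to choose a rational $\theta'$ with $\mathcal L_{\theta'}(2N)=\mathcal L_\theta(2N)$, and put $w=w_{\theta'}$. Cut $w^{Nm}$ into blocks of length $N$ and let $m\to\infty$. Submultiplicativity gives
\[
\ell_1(w)\leq(\xi_1+o(1))\,|w|,
\]
where $o(1)$ refers to $q\to\infty$. If $k<d$, then $\gamma(\Lambda^kx)=(\xi_k-\xi_{k+1})N+o(N)$ for each block $x$, so \eqref{eq:av1} applies in the $k$th exterior power and gives
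\[
\ell_1(w)+\dots+\ell_k(w)\geq(k\xi_1-o(1))\,|w|.
\]
If $k=d$, this holds because the determinant is multiplicative. Consequently
\[
\ell_1(w)-\ell_2(w)\leq k\ell_1(w)-\big(\ell_1(w)+\dots+\ell_k(w)\big)\leq o(1)\,|w|,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Rational slopes}\label{sec:rat}

We call a pair of matrices $(g,h)$ \emph{transverse} if $g$ is proximal and $\Pi_gh\Pi_g\neq0$.

\begin{proposition}\label{prop:rat}
If every adjacent pair is transverse, then every rational slope is good.
\end{proposition}

\begin{proof}
Let $u=w_\theta$. If $\theta<1$, choose a Christoffel pair $(u,v)$. Then $(u,u^mv)$ is also a Christoffel pair, so for rational $\theta'\geq\theta$ close to $\theta$ the word $w_{\theta'}$ is a positive word in $u$ and $u^mv$. Taking $m\geq2N$, we see that every word of $\mathcal L_{\theta'}(2N)$ is a subword of
\begin{align}\label{eq:spiral}
\cdots uuu\,v\,uuu\cdots.
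\end{align}
If $\theta>0$, the same holds to the left of $\theta$, with a Christoffel pair $(v,u)$ and the pairs $(vu^m,u)$. It thus suffices to show that, for large $N$, the subwords of length $2N$ of these one or two sequences form an aligned set.

Put $\xi_j=\ell_j(u)/|u|$, so that $\xi_1>\xi_2$. Let $\hat u$ be the matrix $u$ divided by its top eigenvalue, so that $\hat u^i\to\Pi_u$. The matrices $\hat u^iv\hat u^j$ form a bounded set. Its closure is obtained by adding $\Pi_uv\hat u^j$, $\hat u^iv\Pi_u$ and $\Pi_uv\Pi_u$, none of which is zero. Up to a prefix and a suffix of bounded length, a subword $x$ of \eqref{eq:spiral} has the form $u^ivu^j$ or $u^i$. Therefore
\[
\log\|x\|=\xi_1|x|+O(1),\qquad\log\|\Lambda^2x\|\leq(\xi_1+\xi_2)|x|+o(|x|).
\]
The defects $\delta(x,y)$ of consecutive subwords are thus bounded, while $\gamma(x)\to\infty$ uniformly as $|x|\to\infty$.
\end{proof}

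The converse is a special case of the transversality of dominated splittings; compare \cite{BPS}.

\begin{lemma}\label{lem:nec}
Let $g$ be proximal, and suppose that $\gamma(g^ihg^j)\geq c(i+j)-C$ for some $c,C>0$ and all $i,j\geq0$. Then $(g,h)$ is transverse.
\end{lemma}

\begin{proof}
When $\gamma(x)>0$, let $s(x)$ be the line spanned by the covector $\varphi$ in the leading term $\sigma_1e\varphi$ of the singular value decomposition of $x$. Measure distances between lines by sines of angles. The line $s(yx)$ is spanned by the unit covector $\psi yx/\|yx\|$, for some unit covector $\psi$. Hence
\[
\operatorname{dist}(s(yx),s(x))\leq\frac{\|y\|\,\sigma_2(x)}{\|yx\|}\leq\|y\|\,\|y^{-1}\|\,e^{-\gamma(x)}.
\]
Summing along the sequence $g^j,hg^j,ghg^j,\dots$ shows that $\operatorname{dist}(s(g^ihg^j),s(g^j))\to0$ as $j\to\infty$, uniformly in $i$.

Write $\Pi_g=e\varphi$ with $\varphi(e)=1$. As $i\to\infty$, the line $s(g^ihg^j)$ tends to $[\varphi hg^j]$. As $j\to\infty$, the line $s(g^j)$ tends to $[\varphi]$. Thus $[\varphi hg^j]\to[\varphi]$. If $\varphi(he)$ were zero, then every $\varphi hg^j$ would annihilate $e$, and so would $\varphi$.
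\end{proof}

\subsection{A criterion for primitive stability}

\begin{theorem}\label{thm:crit}
A representation $\rho:F\to G$ is $\Theta$-primitive stable if and only if it is $\Theta$-Bowditch and the pair $(\tau_\alpha\rho(u),\tau_\alpha\rho(v))$ is transverse for every $\alpha\in\Theta$ and every adjacent pair $(u,v)$. Such representations form an open set.
\end{theorem}

\begin{proof}
We translate by means of \eqref{eq:tits}. If \eqref{eq:PS} holds, applying it to powers gives \eqref{eq:B}. Applying it to the words $u^ivu^j$ gives transversality, by Lemma~\ref{lem:nec}.

Conversely, Propositions~\ref{prop:irr} and \ref{prop:rat} show that every slope is good for each $\tau_\alpha\rho$ with $\alpha\in\Theta$, in each of the four alphabets. Corollary~\ref{cor:good} then gives \eqref{eq:PS} for $\rho$ and for all nearby representations.
\end{proof}

\section{Asymptotics around a primitive class}\label{sec:fans}

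If $(u,v)$ is an adjacent pair with images $g,h\in G$, then \eqref{eq:B} implies
\begin{align}\label{eq:fan}
\alpha(\lambda(g^nh))\geq cn\qquad\text{for all }n\geq1
\end{align}
and all $\alpha\in\Theta$. We now ask how much this says about transversality. Under \eqref{eq:fan} the top eigenvalue dominates the trace, so that
\begin{align}\label{eq:trace}
\chi_\alpha(\lambda(g^nh))=\log|\tr\tau_\alpha(g^nh)|+o(1).
\end{align}
Throughout this section $g=\exp(X)k$ is in standard position. When $\alpha(X)>0$, the pair $(\tau_\alpha g,\tau_\alpha h)$ is transverse exactly when $h\notin Z_\alpha$.

\subsection{The generic tangency}

For $\beta\in\Delta$, let $Q_\beta$ be the spectral projection onto the top eigenspace of $\tau_\beta(\exp X)$.

\begin{lemma}\label{lem:generic}
Suppose that $\alpha(X)>0$, that $h\in P^-s_\alpha P$, and that
\begin{align}\label{eq:gen}
\tr(Q_\beta\tau_\beta(h))\neq0\qquad\text{for all }\beta\in\Delta-\{\alpha\}.
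\end{align}
Then \eqref{eq:fan} fails for $\alpha$ and every $c>0$. Condition \eqref{eq:gen} holds on a dense subset of $P^-s_\alpha P$, and on all of it if $X$ is regular.
\end{lemma}

\begin{proof}
Assume \eqref{eq:fan}. The vector $\bar X=\frac12(X+s_\alpha X)$ is dominant. It satisfies $\alpha(\bar X)=0$, and $\chi_\beta(\bar X)=\chi_\beta(X)$ for $\beta\neq\alpha$.

Let $\mu$ be a weight at which the diagonal block of $\tau_\alpha$ does not vanish identically on $Z_\alpha$. By \eqref{eq:closure} and Lemma~\ref{lem:block}, there is a weight $\nu$ with
\[
\mu(X)\leq\tfrac12(\nu+s_\alpha\nu)(X)=\nu(\bar X)\leq\chi_\alpha(\bar X).
\]
Now $\tau_\alpha(k)$ commutes with the rank one projection $Q_\alpha$, so $k^nh\in Z_\alpha$. Moreover, $\|\tau_\alpha(k^nh)\|$ grows at most polynomially. Since $g^nh=\exp(nX)k^nh$, equation \eqref{eq:trace} gives
\begin{align}\label{eq:up}
\chi_\alpha(\lambda(g^nh))\leq n\chi_\alpha(\bar X)+o(n).
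\end{align}

For $\beta\neq\alpha$ there is $\varepsilon>0$ with
\[
\tr\tau_\beta(g^nh)=e^{n\chi_\beta(X)}\big(f_\beta(n)+O(e^{-\varepsilon n})\big),\qquad f_\beta(n)=\tr(Q_\beta\tau_\beta(k^nh)).
\]
Each $f_\beta$ is a finite sum of terms $p(n)z^n$ with $p$ a polynomial and $|z|=1$. So is their product, which is nonzero at $n=0$ and therefore does not tend to zero. Each factor grows at most polynomially, so along some subsequence all the $|f_\beta(n)|$ are bounded below by a fixed negative power of $n$. Along it,
\begin{align}\label{eq:down}
\chi_\beta(\lambda(g^nh))\geq n\chi_\beta(\bar X)-o(n).
\end{align}
When $\alpha$ is expanded in the basis $(\chi_\beta)$, the coefficient of $\chi_\alpha$ is positive and the others are nonpositive. Thus \eqref{eq:up} and \eqref{eq:down} give $\alpha(\lambda(g^nh))\leq n\alpha(\bar X)+o(n)=o(n)$ along the subsequence, a contradiction.

If $X$ is regular, then $Q_\beta$ projects onto the highest weight line, and \eqref{eq:gen} holds because $s_\alpha\chi_\beta=\chi_\beta$. In general, the traces in \eqref{eq:gen} are real analytic on the cell. Each connected component of the cell contains $\dot sA$ for some representative $\dot s$ of $s_\alpha$. For $h=\dot s\exp Y$ with $Y$ deep in the dominant chamber, the highest weight contributes a term of modulus $e^{\chi_\beta(Y)}$, which dominates all others. Hence none of these traces vanishes identically on a component, and density follows.
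\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:crit}, the $\Theta$-primitive stable representations form an open subset of the $\Theta$-Bowditch set. Let $\rho$ be $\Theta$-Bowditch but not $\Theta$-primitive stable. Then transversality fails for some $\alpha\in\Theta$ and some adjacent pair $(u,v)$. After conjugation, $\rho(u)$ is in standard position with $\alpha(X)>0$, and $\rho(v)\in Z_\alpha$.

By \eqref{eq:closure} and Lemma~\ref{lem:generic}, there are elements $h$ arbitrarily close to $\rho(v)$ for which \eqref{eq:fan} fails. As $(u,v)$ is a basis, the assignments $u\mapsto\rho(u)$, $v\mapsto h$ define representations arbitrarily close to $\rho$ which are not $\Theta$-Bowditch. So $\rho$ is not an interior point.

Finally, for fixed $g$ with $\tau_\alpha g$ proximal, the analytic function $h\mapsto\tr(\Pi_{\tau_\alpha g}\tau_\alpha h)$ equals $1$ at the identity, so its zero set in $G$ is null. Changes of basis of $F$ preserve Haar measure on $G^2$, and there are countably many adjacent pairs. The last assertion follows from Fubini's theorem.
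\end{proof}

\subsection{Rank one and type $A_2$}

\begin{proposition}\label{prop:A2}
If $G$ has real rank one or restricted root system $A_2$, then every $\Theta$-Bowditch representation is $\Delta$-primitive stable.
\end{proposition}

\begin{proof}
Inverses of primitive elements are primitive, and in type $A_2$ the opposition involution exchanges the two simple roots. So in both cases \eqref{eq:B} holds for all of $\Delta$. Let $g,h$ be the images of an adjacent pair, with $g$ in standard position. Then $X$ is regular, $k\in M$, and \eqref{eq:fan} holds for every simple root. Let $h\in P^-wP$. By Theorem~\ref{thm:crit} it suffices to prove that $w=1$. Lemma~\ref{lem:generic} shows that $w$ is not a simple reflection, which settles rank one.

In type $A_2$, suppose that $w\notin\{1,s_1,s_2\}$, so that $w$ fixes neither $\omega_1$ nor $\omega_2$. Take $\chi_i=2\omega_i$. The only weights of $\tau_1$ which are at least $\chi_1-\alpha_1$ are $\chi_1=2\omega_1$ and $\chi_1-\alpha_1=\omega_2$. They have different lengths and neither is fixed by $w$. By Lemma~\ref{lem:block}, the diagonal blocks of $\tau_1(k^nh)$ at these two weights vanish. Every other weight is either $s_1\chi_1=\chi_1-2\alpha_1$, which has multiplicity one, or at most $\chi_1-\alpha_1-\alpha_2$. The same applies to $\tau_2$ with the indices exchanged. Writing $x_i=\alpha_i(X)$, we get
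\begin{align}\label{eq:A2}
\tr\tau_i(g^nh)=e^{n\chi_i(X)}\Big(c_i(n)\,e^{-2nx_i}+O\big(e^{-n(x_1+x_2)}\big)\Big),
\end{align}
where $|c_i(n)|$ is independent of $n$.

Define $d_i=d_i(n)$ by
\[
\tfrac1n\lambda(g^nh)=X-d_1\alpha_1^\vee-d_2\alpha_2^\vee,
\]
and assume without loss of generality that $x_1\leq x_2$. By \eqref{eq:trace} and \eqref{eq:A2}, $2d_2\geq x_1+x_2-o(1)$.

If $c_1(n)=0$ or $x_1=x_2$, then also $2d_1\geq x_1+x_2-o(1)$, and
\[
\tfrac1n(\alpha_1+\alpha_2)(\lambda(g^nh))=x_1+x_2-d_1-d_2\leq o(1).
\]
Otherwise $d_1\to x_1$, and
\[
\tfrac1n\alpha_2(\lambda(g^nh))=x_2+d_1-2d_2\leq o(1).
\]
Either conclusion contradicts \eqref{eq:fan}.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

It remains to construct the counterexamples, and the essential case is the following.

\begin{theorem}\label{thm:counter}
Let $G$ be a split real simple group of rank at least two which is not of type $A_2$. There is a Zariski dense $\Delta$-Bowditch representation $F\to G$ which is not $\{\alpha\}$-primitive stable for any $\alpha\in\Delta$.
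\end{theorem}

\begin{remark}
The mechanism can be seen in $\SL_4$. Let $g=\operatorname{diag}(e^7,e^3,e^{-3},e^{-7})$, and let $h$ be generic subject to $h_{11}=h_{12}=0$ and $h_{21}h_{32}=h_{22}h_{31}$. All three proper leading principal minors of $h$ vanish, so transversality fails for every simple root. The coefficients of the characteristic polynomial of $g^nh$ are dominated instead by the principal minors indexed by $\{2\}$, $\{1,3\}$ and $\{1,2,4\}$. Hence $\lambda(g^nh)/n$ tends to $(3,1,-1,-3)$, which is still regular. Our task is to obtain such regularity for all primitive words at once.
\end{remark}

\subsection{The choice of generators}

Let $\alpha_i$, $i\in I$, be the simple roots, let $V_i$ be the fundamental representations, and write $B=P$ and $B^-=P^-$. For $i\neq j$ put $n_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle\geq0$, and put $n_{ii}=0$.

The Dynkin diagram contains a subdiagram of type $A_3$, $B_2$ or $G_2$. The Perron--Frobenius eigenvalue of $(n_{ij})$ is therefore at least $\sqrt2$. Perturbing a positive eigenvector, we find $X\in\mathfrak a$ such that the numbers $\alpha_i(X)$ are positive and rationally independent, and
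\begin{align}\label{eq:r}
r_i:=\frac{\sum_jn_{ij}\alpha_j(X)}{\alpha_i(X)}>1\qquad\text{for all }i\in I.
\end{align}
Each $r_i$ is irrational. This is the only place where types $A_1$ and $A_2$ are excluded.\medskip

Partition $I=I_+\sqcup I_-$ so that adjacent nodes lie in different parts. Let $w_\pm$ be the product of the commuting reflections $s_i$, $i\in I_\pm$, and let $w=w_+w_-$ be the resulting Coxeter element. We shall set
\begin{align}\label{eq:rho}
\rho(a)=\exp(TX),\qquad\rho(b)=\exp(TX/2)\,h,
\end{align}
with $h$ generic in $B^-wB$ and $T$ large.

Each $V_i$ has an orthonormal basis of weight vectors in which matrix transposition is induced by an anti-automorphism of $G$. This anti-automorphism fixes the torus and carries $B^-wB$ to $B^-w^{-1}B$. Since $w^{-1}=w_-w_+$, transposition exchanges the roles of $I_+$ and $I_-$. We therefore write out the argument for $i\in I_+$.

Fix such an $i$, drop it from the notation, and distinguish four weights of $V$:
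\[
\omega,\qquad\omega'=w\omega=\omega-\alpha,\qquad\omega''=w^{-1}\omega=\omega-\alpha-\sum_jn_{ij}\alpha_j,
\]
and the lowest weight $\omega^-$. They are extremal, so each has multiplicity one. Define the \emph{depth} of a weight $\mu$ by $\dep(\mu)=(\omega-\mu)(X)/\alpha(X)$. Then
\[
\dep(\omega)=0,\qquad\dep(\omega')=1,\qquad\dep(\omega'')=1+r,
\]
and every weight other than $\omega$ and $\omega'$ has depth greater than one. We call $\mu$ \emph{deep} if $\mu\leq\omega''$. Neither $\omega$ nor $\omega'$ is deep.

\begin{lemma}\label{lem:entries}
For every $h\in B^-wB$, the row of $h$ indexed by $\omega$ vanishes outside the deep columns. For $\mu,\nu\in\{\omega,\omega',\omega'',\omega^-\}$, the entry $h_{\mu\nu}$ does not vanish identically on $B^-wB$ unless $\mu=\omega$ and $\nu\in\{\omega,\omega'\}$.
\end{lemma}

\begin{proof}
Write $h=b^-\dot wb$, and let $v_\mu$ and $v_\mu^*$ denote basis vectors and covectors. The row in question is $v_\omega^*h$. It is a multiple of $v_{\omega''}^*b$, which vanishes on all weight spaces that are not deep.

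For any $\nu$, the span of $Bv_\nu$ contains $v_\omega$. Hence the span of $B^-\dot wBv_\nu$ contains the span of $B^-v_{\omega'}$. As $\omega$ is a fundamental weight, the latter is the sum of all weight spaces other than that of $\omega$. This treats $\mu\neq\omega$. The entry $h_{\omega\omega''}$ is nonzero at $h=\dot w$. The entry $h_{\omega\omega^-}$ does not vanish identically because $Bv_{\omega^-}$ spans $V$.
\end{proof}

The cell is an irreducible variety in which real points are Zariski dense. We may thus fix a real $h$ in it for which all the entries allowed by Lemma~\ref{lem:entries} are nonzero for every $i\in I_+$, and the transposed entries are nonzero for every $i\in I_-$.

We may also require $h$ to lie in no proper algebraic subgroup containing the maximal torus. Indeed, there are only finitely many such subgroups, and none contains the cell, since the cell generates $G$. By rational independence, $\exp(TX)$ generates a Zariski dense subgroup of the torus. Hence $\rho$ is Zariski dense for every $T>0$.

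\subsection{Cyclic products}

By \eqref{eq:rho},
\[
\rho(a^nb)=\exp(tTX)\,h,\qquad t=n+\tfrac12.
\]
The next proposition controls all positive words in two consecutive elements of this sequence.

\begin{proposition}\label{prop:cyclic}
For $T$ sufficiently large the following holds. If $n\in\mathbb Z$ and $t_1,\dots,t_m\in\{n-\frac12,n+\frac12\}$, then for every $i\in I$,
\[
\alpha_i\Big(\lambda\Big(\prod_{j=1}^m\exp(t_jTX)\,h\Big)\Big)\geq\sum_{j=1}^m|t_j|.
\]
\end{proposition}

\begin{proof}
Up to conjugation, transposition replaces $h$ by its transpose and reverses the order of the $t_j$. We may therefore assume that $i\in I_+$ and work in $V=V_i$. Indices $j$ are taken modulo $m$. The positive constants $c$ and $C$ below depend only on $X$ and $h$.

Put $S=T\alpha(X)$. Up to a scalar, $\exp(t_jTX)$ is the diagonal matrix $Y_j$ with entries $e^{-St_j\dep(\mu)}$. Lemma~\ref{lem:av} does not apply to the factors $Y_jh$ as they stand, and we first rescale them.\medskip

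\textbf{Rescaling.} Set
\[
p_j=\begin{cases}\frac12(t_j+rt_{j+1})&\text{if }t_j>0\text{ and }t_{j+1}>0,\\ 0&\text{otherwise.}\end{cases}
\]
Let $U_j$ be the diagonal matrix with entry $e^{Sp_j}$ at $\omega$, and let $E_j$ be the one with entries $e^{Sp_j}$ at the deep weights. All their other diagonal entries are $1$. Define
\[
h_j=U_jhE_j^{-1},\qquad\hat Y_j=E_{j-1}Y_jU_j^{-1},\qquad M_j=\hat Y_jh_j.
\]
Then $\prod M_j$ is conjugate to $\prod Y_jh$. By Lemma~\ref{lem:entries}, $h_j$ is obtained from $h$ by multiplying by $e^{-Sp_j}\leq1$ those entries which lie in a deep column but not in the row of $\omega$. In particular $\|h_j\|\leq C$.\medskip

\textbf{The dominant weight.} We claim that one diagonal entry of $\hat Y_j$, at a weight $\mu_j$, exceeds all the others by a factor of at least $e^{cS|t_j|}$. If $t_j<0$, then $\hat Y_j=Y_j$ and we take $\mu_j=\omega^-$.

Let $t_j>0$. The entry at $\omega''$ exceeds those at the other deep weights by such a factor. The entry at $\omega'$ likewise exceeds those at the other weights that are not deep, with the possible exception of $\omega$. It remains to compare three entries. Divided by the entry at $\omega'$, those at $\omega$ and $\omega''$ are $e^{Sy_j}$ and $e^{Sz_j}$, where
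\begin{align*}
y_j&=t_j-p_j=\begin{cases}\frac12(t_j-rt_{j+1})&\text{if }t_{j+1}>0,\\ t_j&\text{if }t_{j+1}<0,\end{cases}\\
z_j&=p_{j-1}-rt_j=\begin{cases}\frac12(t_{j-1}-rt_j)&\text{if }t_{j-1}>0,\\ -rt_j&\text{if }t_{j-1}<0.\end{cases}
\end{align*}
Ratios of equal or consecutive positive half-integers are rational and accumulate only at $1$, whereas $r$ is irrational. Hence $|y_j|\geq ct_j$ and $|z_j|\geq ct_j$.

Moreover, $y_j$ and $z_j$ are not both positive. If $z_j>0$, then $t_{j-1}>rt_j>t_j$ by \eqref{eq:r}, so $t_j$ is the smaller of the two permitted values. Then $t_{j+1}\geq t_j$, and $y_j<0$. The claim follows, with
\[
\mu_j=\omega\ \text{ if }y_j>0,\qquad\mu_j=\omega''\ \text{ if }z_j>0,\qquad\mu_j=\omega'\ \text{ otherwise}.
\]

\textbf{The transitions.} We claim next that the $(\mu_j,\mu_{j+1})$ entry of $h_j$ equals the corresponding entry of $h$ and is nonzero.

Suppose that $t_j$ and $t_{j+1}$ are both positive, so that $y_j=z_{j+1}$. If this number is positive, then $(\mu_j,\mu_{j+1})=(\omega,\omega'')$. If it is negative, then $\mu_j\in\{\omega',\omega''\}$ and $\mu_{j+1}\in\{\omega,\omega'\}$. In both cases the entry is unaffected by rescaling, and it is nonzero by the choice of $h$.

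If $t_j$ or $t_{j+1}$ is negative, then $h_j=h$ and one of $\mu_j,\mu_{j+1}$ is $\omega^-$. As $\omega^-\notin\{\omega,\omega'\}$, the entry is again nonzero. Only finitely many entries of $h$ are involved, so their moduli are at least $1/C$.\medskip

\textbf{Conclusion.} Multiply each $\hat Y_j$ by a scalar so that its dominant entry is $1$. The two claims give
\[
1/C\leq\|M_j\|\leq C,\qquad\|\Lambda^2M_j\|\leq Ce^{-cS|t_j|}.
\]
Since $|t_{j+1}|\geq\frac12$, the $(\mu_j,\mu_{j+2})$ entry of $M_jM_{j+1}$ is
\[
h_{\mu_j\mu_{j+1}}h_{\mu_{j+1}\mu_{j+2}}+O(e^{-cS/2}).
\]
For large $T$ we thus have $\delta(M_j,M_{j+1})\leq C$ and $\gamma(M_j)\geq cS|t_j|-C$. After a further increase of $T$, Lemma~\ref{lem:av} applies to every power of $\prod M_j$ and yields
\[
(\ell_1-\ell_2)\Big(\prod_{j}M_j\Big)\geq\sum_j\big(cS|t_j|-C\big)\geq\sum_j|t_j|.
\]
The lower bounds imposed on $T$ do not depend on $n$, $m$ or the $t_j$. The proposition follows from \eqref{eq:tits}.
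\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\rho$ as in \eqref{eq:rho}, with $T$ as in Proposition~\ref{prop:cyclic}. We have already seen that $\rho$ is Zariski dense.

The pairs $(a^{n+1}b,a^nb)$, $n\geq0$, are Christoffel pairs, and their intervals of slopes cover $(0,1]$. The same holds in the alphabet $(a^{-1},b)$. By \S\ref{sec:words}, every cyclically reduced primitive word $u$ other than $a^{\pm1}$ is therefore, up to inversion and conjugation, a positive word in $a^{n-1}b$ and $a^nb$ for some $n\in\mathbb Z$. Inversion only permutes the numbers $\alpha_i(\lambda(\rho(u)))$. Since $|n+\frac12|\geq\frac14|a^nb|$ for all $n$, Proposition~\ref{prop:cyclic} gives
\[
\alpha_i(\lambda(\rho(u)))\geq\tfrac14|u|\qquad\text{for all }i\in I.
\]
The elements $\rho(a^{\pm1})$ have regular Jordan projection. Hence $\rho$ is $\Delta$-Bowditch.

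On the other hand, $\rho(a)$ is in standard position, $\rho(b)\in B^-wB$, and $w$ fixes no fundamental weight. The adjacent pair $(a,b)$ is thus not transverse in any $V_i$. By Theorem~\ref{thm:crit}, $\rho$ is not $\{\alpha_i\}$-primitive stable for any $i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
In rank one and in type $A_2$, the equivalence follows from Theorem~\ref{thm:crit} and Proposition~\ref{prop:A2}.

Let $G$ be any other noncompact simple group. By Borel and Tits \cite[Th\'eor\`eme~7.2]{BT1}, it contains a split semisimple subgroup $G'$ with the same Cartan subspace, whose roots are those restricted roots $\beta$ for which $2\beta$ is not a root. This root system is irreducible, has rank at least two and is not of type $A_2$. The simple roots of $G'$ are positive multiples of those of $G$. For compatible maximal compact subgroups, the Cartan and Jordan projections of $G$ restrict to those of $G'$. The representation given by Theorem~\ref{thm:counter} for $G'$ is therefore $\Delta$-Bowditch in $G$, and it is not $\Theta$-primitive stable for any nonempty $\Theta$.
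\end{proof}

\end{document}
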